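\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[text={15.7cm,21.9cm},centering,includefoot]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Generic weak turbulence and the sharp regularity threshold for the string with cubic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth solutions to $u_{tt}-u_{xx}+u_t^3=0$ on an interval with Dirichlet conditions. Their energy tends to zero, and it has been an open problem whether their higher order Sobolev norms remain bounded.

We show that the answer is negative, and that growth is the rule. For an open and dense set of smooth data, the norm in $H^s\times H^{s-1}$ equals $t^{\kappa(s-3/2)-1/2+o(1)}$ for every $s\geq2$. The exponent $\kappa\in(0,1/8]$ is an explicit function of the limit of the rescaled energy. We also find the exact threshold: all smooth solutions are bounded in $H^s\times H^{s-1}$ if and only if $s\leq5/2$.

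The growth is carried by fronts that steepen forever along characteristics. We detect them through an averaged equation with two attracting values and a repelling one.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35B40, 35B65, 35L71.
\end{abstract}

\section{Introduction}

Let us consider the damped string
\begin{equation}\label{eq:u}
u_{tt}-u_{xx}+u_t^3=0,\qquad t\geq0,\ x\in(0,\pi),
\end{equation}
with boundary and initial conditions
\begin{equation}\label{eq:data}
u(t,0)=u(t,\pi)=0,\qquad u(0,\cdot)=u_0,\qquad u_t(0,\cdot)=u_1.
\end{equation}
Any other interval reduces to this one by scaling.

The energy $E(t):=\int_0^\pi(u_t^2+u_x^2)\,dx$ is nonincreasing and is $O(1/t)$, see \cite{Nakao,HZ}. Since the damping is monotone, strong solutions are also bounded in $H^2\times H^1$, and Haraux \cite{Below} obtained $L^p$ versions of these bounds. They involve at most two derivatives of $u$.

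Ghisi, Gobbino and Haraux \cite{GGH} singled out as an open problem whether higher order norms can be bounded in terms of the data (see \cite{Open} for related questions). They analyzed a model in which $u_t^3$ is replaced by $\|u_t\|_{L^2}^2u_t$, and found that high norms of the \emph{rescaled} solution $\sqrt t\,u$ are unbounded when infinitely many modes are present. They suggested that a transfer of energy to high frequencies might obstruct the bounds for (\ref{eq:u}). In their model, however, each Fourier mode of $u$ loses energy, so that no norm of $u$ itself can grow.

We solve the problem for the local equation (\ref{eq:u}). Our results, stated precisely in Theorems~\ref{thm:generic}, \ref{thm:threshold} and~\ref{thm:mode}, are the following.
\begin{itemize}
\item For an open and dense set of smooth data, all sufficiently high Sobolev norms of $u$ tend to infinity like powers of $t$. We compute the powers.
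\item Every smooth solution tends to zero in $H^{5/2}\times H^{3/2}$. For every $s>5/2$ some smooth solution tends to infinity in $H^s\times H^{s-1}$.
\item Growth occurs already for $u_0=\ep\sin x$ and $u_1=0$ with $\ep$ small. The norm of this solution in $H^6\times H^5$ is $t^{1/16+o(1)}$.
\end{itemize}

Growth of Sobolev norms is known as \emph{weak turbulence}, and has been studied mostly for Hamiltonian equations, following Bourgain \cite{Bourg}. It is generic for the cubic Szeg\H{o} equation on the circle \cite{GG}, where it takes place along sequences of times. For a recent construction of infinite cascades we refer to \cite{Chen}. In (\ref{eq:u}) the only nonlinear term is dissipative, and it is this term that causes the growth.

Several of our tools have a history. The rescaling and the logarithmic time come from \cite{GGH}, and the maximum principle for Riemann invariants from \cite{Below}. Averaging along characteristics is classical for weakly nonlinear strings, in particular for the Rayleigh equation $u_{tt}-u_{xx}=\ep(u_t-u_t^3)$, where it predicts sawtooth waves \cite{KK,CK,Hall}. Our averaged equation is close to the nonlocal gradient flow studied by Park and Pego \cite{PP}. They showed that three phases of equal mass can prevent convergence, and we borrow from them the use of ratios of differences of trajectories. The estimate in $W^{2,1}$ in Lemma~\ref{lem:upper} uses a device from the theory of composition operators \cite{Bourdaud}.

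The paper is arranged as follows. Section~\ref{sec:statements} contains the statements. In Section~\ref{sec:basic} we reduce (\ref{eq:u}) to a family of perturbed ordinary differential equations, and in Section~\ref{sec:heur} we explain the mechanism on the unperturbed family. Section~\ref{sec:der} deals with the derivatives of the solution, and Section~\ref{sec:traj} with the distribution of its values. The theorems are proved in Section~\ref{sec:proof}.

\section{Statements}\label{sec:statements}

Let $\mathcal D$ be the Fr\'echet space of pairs $(u_0,u_1)$ whose odd $2\pi$-periodic extensions are of class $C^\infty$. For data in $\mathcal D$, problem (\ref{eq:u})--(\ref{eq:data}) has a unique global solution, which stays in $\mathcal D$. We call it a \emph{smooth solution}. If $u_k(t)$ are its components in the basis $\sqrt{2/\pi}\sin(kx)$, its norm in $H^s\times H^{s-1}$ is
\[
N_s(t):=\Big(\sum_{k\geq1}k^{2s}u_k(t)^2+k^{2s-2}u_k'(t)^2\Big)^{1/2}.
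\]
In particular $E=N_1^2$.

\begin{thm}[Generic weak turbulence]\label{thm:generic}
There exists an open and dense set $\mathcal O\subseteq\mathcal D$ with the following property. For data in $\mathcal O$ the limit $L:=\lim_{t\to+\infty}tE(t)$ exists and lies in $(8\pi/9,\pi]$. Setting
\[
\kappa:=\frac{9L}{8\pi}-1\in\Big(0,\frac18\Big],
\]
we have
\begin{equation}\label{th:rate}
\lim_{t\to+\infty}\frac{\log N_s(t)}{\log t}=\kappa\Big(s-\frac32\Big)-\frac12\qquad\forall s\geq2.
\end{equation}
In particular $N_s(t)\to+\infty$ for every $s>3/2+1/(2\kappa)$.
\end{thm}

\begin{rmk}\label{rmk:dense}
The exponent really depends on the solution. We shall see that its values are dense in $(0,1/8]$.
\end{rmk}

Generic solutions are bounded for $s<11/2$. The next result shows that exceptional ones grow faster, and identifies the worst case.

\begin{thm}[Sharp threshold]\label{thm:threshold}
\leavevmode
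\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item For every nonzero smooth solution there exists $\kappa<1/2$ such that
\[
\limsup_{t\to+\infty}\frac{\log N_s(t)}{\log t}\leq\kappa\Big(s-\frac32\Big)-\frac12\qquad\forall s\geq2.
\]
\item For every $\kappa<1/2$ there exists a smooth solution such that
\[
\liminf_{t\to+\infty}\frac{\log N_s(t)}{\log t}\geq\kappa\Big(s-\frac32\Big)-\frac12\qquad\forall s>\frac52.
\]
\end{enumerate}
Therefore $N_s(t)$ is bounded for all smooth solutions if and only if $s\leq5/2$.
\end{thm}

\begin{rmk}
For $s>5/2$ this excludes any bound on $\sup_tN_s(t)$ in terms of the data, however strong the norm in which they are measured. For $2<s\leq5/2$ we prove that each smooth solution tends to zero, but we do not claim a bound depending only on $N_s(0)$.
\end{rmk}

\begin{thm}[The first mode]\label{thm:mode}
Let $u_0=\ep\sin x$ and $u_1=0$, with $\ep>0$ small enough. Then $N_s(t)=t^{(2s-11)/16+o(1)}$ for every $s\geq2$.
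\end{thm}

\section{Basic estimates and reduction to ODEs}\label{sec:basic}

Let $\T:=\mathbb R/2\pi\mathbb Z$, with its normalized measure $|\cdot|$. We write $\langle f\rangle$ for the mean of $f$, and $\|f\|$ for its supremum norm. We extend $u$ to an odd periodic function of $x$, and we set
\[
w(t,y):=\tfrac12(u_t+u_x)(t,y-t),\qquad v(t,y):=w(t,y)-w(t,2t-y).
\]
Then $u_t(t,x)=v(t,t+x)$, and (\ref{eq:u}) is equivalent to
\begin{equation}\label{eq:w}
w_t=-\tfrac12v^3,\qquad\langle w\rangle=0.
\end{equation}
This identifies $\mathcal D$ with the smooth functions on $\T$ with zero mean. Moreover $E=4\pi\langle w^2\rangle$, and $N_s$ is equivalent to $\|w\|_{H^{s-1}}$. Time translations of $u$ correspond to $w(t,y)\mapsto w(t-t_0,y-t_0)$, so we may prescribe data at any time $t_0$.

We regard (\ref{eq:w}) as an ordinary differential equation in $C^0(\T)$. Suppose that
\[
f_t(t,y)=-b(t,y)\big(f(t,y)\pm f(t,2t-y)\big),\qquad b\geq0.
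\]
Looking at the points where $|f|$ is maximal, we see that $\|f(t)\|$ is nonincreasing. This applies to $w$, to $w_y$, and to the difference of two solutions. Hence
\begin{equation}\label{eq:max}
\|w(t)\|,\quad\|w_y(t)\|,\quad\|w(t)-\tilde w(t)\|\quad\text{are nonincreasing.}
\end{equation}
Since $|w_t|\leq4\|w\|^3$, nonzero solutions also satisfy
\begin{equation}\label{eq:below}
\|w(t)\|^{-2}\leq\|w(0)\|^{-2}+8t.
\end{equation}

In the sequel $X$ is one of the spaces $C^k$, $W^{2,1}$, or $H^\nu$ with $\nu\geq1$. Each of them satisfies the tame estimate
\begin{equation}\label{eq:tame}
\|fg\|_X\leq C_X\big(\|f\|\,\|g\|_X+\|f\|_X\|g\|\big),
\end{equation}
so that $\|w_t\|_X\leq C_X\|w\|^2\|w\|_X$. Thus smoothness is preserved in both time directions as long as $w$ is bounded. In particular $w(0)\mapsto w(t_0)$ is a homeomorphism of $\mathcal D$ onto an open subset of $\mathcal D$.

We now average over one period, rescale, and pass to logarithmic time:
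\[
\bar w(t):=\frac1\pi\int_t^{t+\pi}w(t')\,dt',\qquad V(\tau):=\sqrt t\,\bar w(t),\qquad t=e^{2\tau}.
\]
The variables $t$ and $\tau$, and likewise $t_0$ and $\tau_0$, are always related in this way. We set
\[
M_j(\tau):=\langle V(\tau)^j\rangle,\qquad F(\tau,a):=(1-3M_2(\tau))\,a-a^3+M_3(\tau),
\]
and we write $F_a$ for the derivative of $F$ in $a$.

Let $T_*$ be a large absolute constant, which we shall increase finitely many times. We say that $t_0\geq T_*$ is a \emph{starting time} for $w$ if $\sqrt{t_0}\,\|w(t_0)\|<2$.

\begin{prop}[Averaging]\label{prop:avg}
Let $w$ be a continuous solution to (\ref{eq:w}) with starting time $t_0$. The following hold for $t\geq t_0$, with constants independent of $w$ and $t_0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item $\sqrt t\,\|w\|\leq3$, $\|V\|\leq3$, and $\limsup_{\tau\to+\infty}\|V\|\leq1$.
\item $V_\tau=F(\tau,V)+R$, where, if $w(t_0)\in X$,
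\[
\|R\|_X+\|V-\sqrt t\,w\|_X\leq C_X\,t^{-1}\|\sqrt t\,w\|_X.
\]
\item If $\tilde w$ is another solution with starting time $t_0$, then
\[
\|R-\tilde R\|+\|(V-\sqrt t\,w)-(\tilde V-\sqrt t\,\tilde w)\|\leq Ct^{-1/2}\|w(t_0)-\tilde w(t_0)\|.
\]
\item For every $y$,
\[
\frac32\int_{t_0}^tv^2\,dt'=3\int_{\tau_0}^\tau(V^2+M_2)\,d\sigma+O(1/t_0).
\]
\end{enumerate}
For a smooth solution, all large times are starting times.
\end{prop}

\step{Proof}
Let $\ep:=\|w(t)\|\leq1$. For $t'\in[t,t+\pi]$ we have $\|w(t')-w(t)\|_X\leq C_X\ep^2\|w(t)\|_X$, and the same bound holds for $\bar w(t)-w(t)$. In the identity
\[
\bar w_t(t,y)=-\frac1{2\pi}\int_t^{t+\pi}\big(w(t',y)-w(t',2t'-y)\big)^3\,dt'
\]
we replace the function $w(t',\cdot)$ by $\bar w(t,\cdot)$. The point $2t'-y$ goes exactly once around $\T$, and therefore
\begin{equation}\label{eq:avg}
\bar w_t=-\tfrac12G[\bar w]+e,\qquad\|e\|_X\leq C_X\ep^4\|w(t)\|_X,
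\end{equation}
where, for $f$ with zero mean,
\[
G[f](y):=\langle(f(y)-f)^3\rangle=f(y)^3+3\langle f^2\rangle f(y)-\langle f^3\rangle.
\]
By Jensen's inequality, $G[f]\geq f^3$ at a maximum point of $f$, and $G[f]\leq f^3$ at a minimum point. Hence $\frac{d}{dt}\|\bar w\|^{-2}\geq1-C\ep^2$ almost everywhere when $\ep$ is small. This gives (1). It also gives the last assertion, because for a smooth solution $E(t)\to0$ by \cite{Nakao,HZ}, and then $\|w(t)\|\to0$ by the Lipschitz bound in (\ref{eq:max}).

Statement (2) is (\ref{eq:avg}) in the new variables, with $R=2t^{3/2}e$. Both $e$ and $\bar w-w$ are integrals of polynomials in values of $w$, of degree at least five and three respectively. Taking differences and using (\ref{eq:max}), we obtain (3). Finally, the same replacement as above gives
\[
\frac1\pi\int_t^{t+\pi}v^2\,dt'=\bar w^2+\langle\bar w^2\rangle+O(t^{-2}),
\]
and (4) follows by integration in $t$.\qed

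\bigskip
In particular $\|R\|\leq C_0e^{-2\tau}$ for an absolute constant $C_0$, and for large times
\begin{equation}\label{eq:Ns}
N_s(t)\ \text{ is equivalent to }\ t^{-1/2}\|V(\tau)\|_{H^{s-1}}\qquad(s\geq2).
\end{equation}

We call \emph{trajectory} any Lipschitz function $a(\tau)$ with values in $[-3,3]$ such that $|a'-F(\tau,a)|\leq C_0e^{-2\tau}$ almost everywhere. Each $V(\cdot,y)$ is a trajectory. So is each solution to $a'=F(\tau,a)$ starting in $[-3,3]$, because $\pm F(\tau,\pm3)<0$. Setting $Q(a,b):=a^2+ab+b^2$, any two trajectories satisfy
\begin{equation}\label{eq:diff}
\big|(b-a)'-\big(1-3M_2-Q(a,b)\big)(b-a)\big|\leq2C_0e^{-2\tau}.
\end{equation}

\section{Heuristics}\label{sec:heur}

This section is not used in the proofs. Let us neglect $R$. Then all the values $V(\tau,y)$ obey the same scalar equation $a'=F(\tau,a)$. We expect the cubic $F$ to stabilize, with two attracting roots $r_-$ and $r_+$ and a repelling root $r_0$ between them. If a fraction $\theta$ of the circle goes to $r_+$ and the rest goes to $r_-$, then
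\begin{equation}\label{eq:roots}
r_+=1-\theta,\qquad r_-=-\theta,\qquad r_0=2\theta-1,\qquad M_2\to\theta(1-\theta).
\end{equation}
By continuity some point goes to $r_0$. There the slope of $V$ should grow like $e^{\lambda\tau}=t^{\lambda/2}$, where $\lambda=9\theta(1-\theta)-2$ is the derivative of the cubic at $r_0$. A front of height one and width $t^{-\lambda/2}$ has norm $t^{(\lambda/2)(s-3/2)}$ in $H^{s-1}$. This explains (\ref{th:rate}), with $\kappa=\lambda/2$.

If instead most of the circle stays exactly on the repelling root, then $M_2$ is close to $0$ and $\lambda$ is close to $1$. This explains the threshold $5/2$.

Three difficulties remain. The cubic need not converge, its roots may collide, and $V$ may cross $r_0$ with zero slope. We have to show that a generic solution avoids all three, in the presence of $R$.

\section{Estimates on derivatives}\label{sec:der}

In this section solutions are smooth. We begin with an estimate from above.

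\begin{lemma}\label{lem:upper}
Let $\lambda>0$. Assume that for every $\Lambda>\lambda$ there exist $\tau_1$ and $C$ such that every trajectory defined on an interval $[\sigma,\tau]\subseteq[\tau_1,+\infty)$ satisfies
\begin{equation}\label{hp:upper}
\int_\sigma^\tau F_a(\sigma',a(\sigma'))\,d\sigma'\leq\Lambda(\tau-\sigma)+C.
\end{equation}
Then $\|V(\tau)\|_{H^\nu}\leq e^{(\lambda(\nu-1/2)+o(1))\tau}$ for every $\nu\geq1$.
\end{lemma}

\step{Proof}
Fix $\Lambda>\lambda$. We first show by induction that
\begin{equation}\label{eq:Ck}
\|V\|_{C^k}\leq C_ke^{k\Lambda\tau}\qquad\forall k\geq1.
\end{equation}
The function $V_k:=\partial_y^kV$ solves $\partial_\tau V_k=F_a(\tau,V)V_k+S_k+\partial_y^kR$. Here $S_1=0$, and for $k\geq2$ the term $S_k$ is a sum of products $V_iV_jV_l$ with $i+j+l=k$ and $i,j,l<k$. Thus $\|S_k\|\leq Ce^{k\Lambda\tau}$. Moreover $\|\partial_y^kR\|\leq Ce^{-2\tau}\|V_k\|$ for large $\tau$. By Duhamel's formula and (\ref{hp:upper}), the function $n(\tau):=e^{-k\Lambda\tau}\|V_k\|$ satisfies $n(\tau)\leq C+C\int_{\tau_1}^\tau e^{-2\sigma}n(\sigma)\,d\sigma$. Gronwall's lemma gives (\ref{eq:Ck}).

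Next we estimate $m(\tau):=\langle|V_{yy}|\rangle$, which is equivalent to $\|V\|_{W^{2,1}}$. Fix $T>0$. Let $\Phi_\sigma$ be the flow of $a'=F(\sigma,a)$ on $[-3,3]$ from time $\tau$ to time $\sigma\in[\tau,\tau+T]$, and let $Y(\sigma):=\Phi_\sigma(V(\tau))$. Then
\[
\partial_\sigma(V-Y)=\big(1-3M_2-Q(V,Y)\big)(V-Y)+R.
\]
On this time interval $\|V-Y\|\leq C_Te^{-2\tau}$, and the norms of $V$ and $Y$ in $W^{2,1}$ are at most $C_Tm(\tau)$. By (\ref{eq:tame}) and Gronwall's lemma, $\|V-Y\|_{W^{2,1}}\leq C_Te^{-2\tau}m(\tau)$.

Let $\Phi:=\Phi_{\tau+T}$. From (\ref{hp:upper}) we have $0<\Phi_\sigma'\leq Ce^{\Lambda T}$, with $C$ independent of $T$. Since
\[
\Phi''=-6\,\Phi'\int_\tau^{\tau+T}\Phi_\sigma\Phi_\sigma'\,d\sigma
\qquad\text{and}\qquad\int_{-3}^3\Phi'\leq6,
\]
the function $H(a):=\int_{-3}^a|\Phi''|$ is bounded by $CTe^{\Lambda T}$. For $f:=V(\tau)$, an integration by parts gives $\langle|\Phi''(f)|f_y^2\rangle=-\langle H(f)f_{yy}\rangle$. Consequently
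\[
m(\tau+T)\leq\big(C(1+T)e^{\Lambda T}+C_Te^{-2\tau}\big)\,m(\tau).
\]
We iterate this inequality, and then let $T\to+\infty$ and $\Lambda\to\lambda$. We obtain $m(\tau)\leq e^{(\lambda+o(1))\tau}$, and hence
\[
\langle V_y^2\rangle\leq\|V\|\,m(\tau)\leq e^{(\lambda+o(1))\tau}.
\]
Finally we interpolate $H^\nu$ between $H^1$ and $H^k$, using (\ref{eq:Ck}). With $\vartheta:=(\nu-1)/(k-1)$, the resulting exponent is $\lambda(\nu-1/2+\vartheta/2)$. We conclude by letting $k\to+\infty$.\qed

\bigskip
Estimates from below will come from the Gagliardo--Nirenberg inequality
\[
\|f_y\|\leq C\|f\|^{1-\vartheta}\|f\|_{H^\nu}^{\vartheta},\qquad\vartheta=\frac1{\nu-1/2},\quad\nu>\frac32.
\]
Since $V$ is bounded, it implies that
\begin{equation}\label{eq:GN}
\|V\|_{H^\nu}\geq c\,\|V_y\|^{\nu-1/2}\qquad\forall\nu>3/2.
\end{equation}

To follow the slope we use an exact cancellation. Since $v_t=-v^3-2w_y(t,2t-y)$, the corrected slope $P:=w_y-\frac14v^3$ solves
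\begin{equation}\label{eq:P}
P_t=-\tfrac32v^2P+\tfrac38v^5.
\end{equation}
No derivative of the wave traveling in the opposite direction appears here.

Let us fix a smooth function $\chi$, bounded together with its derivative, such that $\chi(a)=e^a$ for $a\leq1$. Given a starting time $t_0$, we set
\[
\Theta(t,y):=\frac32\int_{t_0}^tv^2\,dt'-\frac34\log\frac t{t_0},
\]
and we define the \emph{asymptotic slope}
\begin{equation}\label{eq:xi}
\xi(y):=P(t_0,y)+\frac38\int_{t_0}^{+\infty}v^5\Big(\frac t{t_0}\Big)^{3/4}\chi(\Theta)\,dt.
\end{equation}
The integral converges and is $O(t_0^{-3/2})$, because $|v|\leq6t^{-1/2}$.

\begin{lemma}\label{lem:slope}
Assume that $F_a(\sigma,V(\sigma,y))\geq-1/2$ for all $\sigma\in[\tau_0,\tau]$. Then
\[
V_y(\tau,y)=\Gamma(\tau,y)\,\xi(y)+O(e^{-\tau/2}),\qquad
\Gamma(\tau,y)\geq\exp\int_{\tau_0}^\tau F_a(\sigma,V(\sigma,y))\,d\sigma.
\]
The remainder is uniform in $y$ and $\tau$.
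\end{lemma}

\step{Proof}
Proposition~\ref{prop:avg}(4) gives $\Theta=-\int_{\tau_0}^\tau(F_a+\frac12)\,d\sigma+O(1/t_0)$. Hence $\Theta\leq1$ on $[t_0,t]$, where $\chi(\Theta)$ is therefore equal to $e^\Theta$. Let $g:=\exp(-\frac32\int_{t_0}^tv^2)\leq1$. Integrating (\ref{eq:P}), and estimating the part of the integral in (\ref{eq:xi}) beyond $t$, we find $P(t,y)=g\,\xi(y)+O(t^{-3/4})$.

Since $w_y$ is bounded, Proposition~\ref{prop:avg}(2) gives $V_y=\sqrt t\,P+O(t^{-1/2})$. We conclude with $\Gamma:=\sqrt t\,g=\sqrt{t_0}\,\exp\big(\int_{\tau_0}^\tau F_a+O(1/t_0)\big)$.\qed

\begin{defn}
A solution is \emph{transversal at $t_0$} if $t_0$ is a starting time and all zeros of the corresponding function $\xi$ are simple.
\end{defn}

\begin{lemma}\label{lem:sard}
The function $\xi$ is of class $C^1$. For every $t_0\geq T_*$, the data that are transversal at $t_0$ form an open and dense subset of the open set $\Omega(t_0)\subseteq\mathcal D$ of data with starting time $t_0$.
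\end{lemma}

\step{Proof}
Suppose that $v$ depends on a parameter, with derivative bounded by $\ell$. The derivative of $\Theta$ is then at most $C\ell\sqrt t$, and the derivative of the integrand in (\ref{eq:xi}) is at most $C\ell\,t^{-2}(t/t_0)^{3/4}$. Therefore
\begin{equation}\label{eq:dxi}
\text{the derivative of }\ \xi-w_y(t_0,\cdot)\ \text{ is at most }\ C\ell/t_0.
\end{equation}
By (\ref{eq:max}) this applies to the parameter $y$, with $\ell=2\|w_y(t_0)\|$. Dominated convergence shows that $\xi\in C^1(\T)$, and that $\xi$ depends continuously on the data in this space. Thus, for every closed arc $I$, it is an open condition that all zeros in $I$ are simple.

Let us cover $\T$ with two fixed closed arcs. It is enough to prove density for one of them, say $I$. We fix a smooth $\psi$ with zero mean and $\psi'=1$ on an open arc $I'\supset I$, and we replace $w(t_0)$ by $w(t_0)+\eta\psi$. For small $\eta$ this corresponds to a small change of the initial data.

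By (\ref{eq:max}), estimate (\ref{eq:dxi}) applies also to the parameter $\eta$, with $\ell=2\|\psi\|$. Hence $\xi$ is of class $C^1$ in $(y,\eta)$, and $\xi_\eta\geq1/2$ on $I'$ if $T_*$ is large. Its zero set in $I'$ is locally a graph $\eta=h(y)$ of class $C^1$, and multiple zeros are critical points of $h$. By Sard's theorem, for almost every small $\eta$ there are none.\qed

\section{Estimates on trajectories}\label{sec:traj}

In this section solutions are smooth and nonzero. A \emph{limit state} is a weak limit, along a sequence $\tau_n\to+\infty$, of the distributions of the functions $V(\tau_n)$.

\begin{lemma}\label{lem:states}
The limit $\mu:=\lim_{\tau\to+\infty}M_2(\tau)$ exists and lies in $(0,1/3)$. Every limit state $\omega$ has mean $0$ and variance $\mu$, and is supported on the roots of
\[
F_\omega(a):=(1-3\mu)a-a^3+\int b^3\,d\omega(b).
\]
These roots $r_-\leq r_0\leq r_+$ are real. If $\mu\neq2/9$ they are simple. If $\mu=2/9$, then $|r_0|\leq1/3$ and $\omega=\frac13(\delta_{r_-}+\delta_{r_0}+\delta_{r_+})$.
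\end{lemma}

\step{Proof}
Let $\mathcal L:=\frac14M_4+\frac34M_2^2-\frac12M_2$, and let us write $F$ for $F(\tau,V)$. Since $\langle V_\tau\rangle=0$, we have
\[
\mathcal L'=-\langle FV_\tau\rangle=-\langle F^2\rangle+O(e^{-2\tau}).
\]
As $\mathcal L$ is bounded, it converges and $\langle F^2\rangle$ is integrable. The derivative of $\langle F^2\rangle$ is bounded, and hence $\langle F^2\rangle\to0$. This proves the assertion on the support. Moreover $4\mathcal L+M_2=-\langle VF\rangle\to0$, so that $M_2$ converges.

Suppose that $\mu=0$. Then $F(\tau,a)\to a-a^3$. By (\ref{eq:below}), the open set $\{|V(\tau)|>1/3\}$ is nonempty for large $\tau$. It is eventually nondecreasing in $\tau$, because $\pm F(\tau,\pm1/3)\to8/27$. This contradicts $\mu=0$.

Thus $\omega$ has at least two atoms. Hence $F_\omega$ has three real roots, not all equal. Their sum is $0$ and the sum of their squares is $2(1-3\mu)$, so that $\mu<1/3$.

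If the roots are $r,r,-2r$, the zero mean forces the masses $2/3$ and $1/3$. Then $\mu=2r^2$ and $6r^2=2(1-3\mu)$, which gives $\mu=2/9$. If $\mu=2/9$ and the roots are distinct, then $\omega$ and the uniform measure on the roots have the same moments of order $0$, $1$, $2$, and hence coincide. When $\mu=2/9$ the critical points of $F_\omega$ are $\pm1/3$, and $r_0$ lies between them.\qed

\bigskip
The value $2/9$ is responsible both for colliding roots and for three phases of equal mass. We now exclude it for generic solutions.

\begin{lemma}\label{lem:29}
If a solution is transversal at all large integers $t_0$, then $\mu\neq2/9$.
\end{lemma}

\step{Proof}
For $\gamma\in[0,1]$, let $q_\gamma(\tau)$ be the value at $\gamma$ of the increasing rearrangement of $V(\tau)$, so that $q_0=\min V$ and $q_1=\max V$. Since $V(\tau)$ is continuous and $\T$ is connected, $q_\gamma$ is continuous in $\gamma$. Rearrangement is a contraction in the supremum norm, and it commutes with the map $a\mapsto a+hF(\tau,a)$, which is increasing on $[-3,3]$ for small $h$. Hence each $q_\gamma$ is a trajectory.

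Suppose that $\mu=2/9$. Let $\alpha:=2/5$, $\beta:=3/5$, and $d:=q_\beta-q_\alpha$. By Lemma~\ref{lem:states} we have $d\to0$, and $|q_\alpha|,|q_\beta|\leq1/3+o(1)$.

\step{The middle values do not merge too fast}
We claim that for large $\tau$
\begin{equation}\label{eq:d}
d(\tau)\geq ce^{-\tau/4}.
\end{equation}
We choose $t_0$ at which the solution is transversal, and so large that for $\tau\geq\tau_0$
\[
|q_\alpha|,|q_\beta|\leq0.35,\qquad2C_0e^{-2\tau}<0.05,\qquad F_a(\tau,a)\geq-1/4\ \text{ for }|a|\leq0.4.
\]
For any trajectory $a$, the difference $e:=a-q_\beta$ satisfies $e'\geq-e/4-2C_0e^{-2\tau}$ whenever $0\leq e\leq0.05$. Hence the inequality $e>2C_0e^{-2\tau}$, once true, stays true. The same holds for $q_\alpha-a$. It follows that every point of
\[
S(\tau):=\{y:q_\alpha(\tau)\leq V(\tau,y)\leq q_\beta(\tau)\}
\]
satisfies $|V(\sigma,y)|\leq0.4$ for all $\sigma\in[\tau_0,\tau]$. So Lemma~\ref{lem:slope} applies on $S(\tau)$, with $\Gamma\geq e^{-(\tau-\tau_0)/4}$.

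Let us remove from $\T$ finitely many open arcs, of total measure $1/10$, that cover the zeros of $\xi$. Let $J$ be one of the remaining arcs. For large $\tau$, at the points of $S(\tau)\cap J$ the derivative $V_y$ has the constant sign of $\xi$, and $|V_y|\geq ce^{-\tau/4}$. Each level in $[q_\alpha,q_\beta]$ is therefore attained at most once on $J$, and $|S(\tau)\cap J|\leq Ce^{\tau/4}d$. Since $|S(\tau)|\geq1/5$, this proves (\ref{eq:d}).

From now on we apply (\ref{eq:diff}) only to pairs at distance at least $d$. The error in the logarithmic derivative of their difference is $O(e^{-7\tau/4})$, which is integrable.

\step{The middle values join an extreme one}
From (\ref{eq:diff}) we obtain
\[
\frac d{d\tau}\log\frac{(q_\beta-q_\alpha)(q_1-q_0)}{(q_\beta-q_0)(q_1-q_\alpha)}=(q_\alpha-q_0)(q_1-q_\beta)+O(e^{-7\tau/4}).
\]
The product on the right is nonnegative, and hence $(q_\beta-q_0)(q_1-q_\alpha)\leq Cd\to0$. These two factors are continuous in $\tau$, and their sum is at least $q_1-q_0\geq\sqrt{M_2}$. So one of them tends to $0$.

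Replacing $w$ by $-w$ if necessary, we may assume that $q_\beta-q_0\to0$. Then $r_-=r_0$ in every limit state, and the only limit state is $\frac23\delta_{-1/3}+\frac13\delta_{2/3}$. Therefore
\begin{equation}\label{eq:deg}
F(\tau,a)\to\Big(a+\frac13\Big)^2\Big(\frac23-a\Big),\qquad q_\gamma\to-\frac13\quad\forall\gamma\in\Big(0,\frac23\Big).
\end{equation}

\step{The terciles stay apart}
Let $b_1:=q_{1/3}$ and $b_2:=q_{2/3}$. Since $\int_0^1q_\gamma\,d\gamma=0$, we have
\[
q_0+b_1+b_2\leq0\leq b_1+b_2+q_1.
\]
Thus all roots of the polynomial
\[
p(a):=(a-b_1)(a-b_2)(a+b_1+b_2)=a^3-Q(b_1,b_2)\,a+b_1b_2(b_1+b_2)
\]
lie in $[q_0,q_1]$, and $p(q_0)\leq0\leq p(q_1)$. Dividing $p(q_1)-p(q_0)$ by $q_1-q_0$, we find that $Q(q_0,q_1)\geq Q(b_1,b_2)$. Now (\ref{eq:diff}) gives
\[
\frac d{d\tau}\log\frac{b_2-b_1}{q_1-q_0}\geq-Ce^{-7\tau/4},
\]
so that $\liminf(b_2-b_1)>0$.

Since $b_1\to-1/3$, there is a level $a_*\in(-1/3,2/3)$ such that $q_{2/3}>a_*$ for all large $\tau$. By (\ref{eq:deg}), after some time $\tau_1$ no trajectory crosses $a_*$ downwards. We may assume that $q_{2/3}(\tau_1)>a_*$. By continuity in $\gamma$, we have $q_\gamma(\tau_1)>a_*$ for some $\gamma<2/3$. Then $q_\gamma$ stays above $a_*$, which contradicts (\ref{eq:deg}).\qed

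\begin{defn}
A solution is \emph{separated from $t_0$ on} if $t_0$ is a starting time, and there exist $\rho>0$ and $c>C_0e^{-2\tau_0}$ such that for all $\tau\geq\tau_0$
\begin{equation}\label{eq:sep}
\pm F(\tau,\pm\rho)\geq c,\qquad F_a(\tau,a)\geq c\quad\text{for }|a|\leq\rho.
\end{equation}
\end{defn}

If $\mu\neq2/9$, the solution is separated from every large $t_0$ on. Indeed the limit states form a compact set, and all the cubics $F_\omega$ have simple roots and the same critical points $\pm\sqrt{(1-3\mu)/3}$. It is enough to take $\rho$ slightly smaller than the positive critical point.

\begin{prop}[Formation of fronts]\label{prop:front}
Assume that a solution is transversal at $t_0$ and separated from $t_0$ on. Then there exists $\theta\in(1/3,2/3)$ such that, with the notation of (\ref{eq:roots}), the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
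\item $V(\tau)$ converges in $L^2$ to a function $V_*$ equal to $r_+$ on a set of measure $\theta$, and to $r_-$ elsewhere. In particular $\mu=\theta(1-\theta)$.
\item With $\lambda:=9\mu-2$, we have $\|V(\tau)\|_{H^\nu}=e^{(\lambda(\nu-1/2)+o(1))\tau}$ for every $\nu\geq1$.
\end{enumerate}
\end{prop}

\step{Proof}
By (\ref{eq:sep}), a trajectory that leaves $[-\rho,\rho]$ never comes back. Let $B_\pm$ be the open set of points $y$ such that eventually $\pm V(\tau,y)>\rho$, and let $Z$ be the complement of $B_+\cup B_-$. At every point with $|V(\tau,y)|\leq\rho$, Lemma~\ref{lem:slope} gives
\begin{equation}\label{eq:strip}
V_y=\Gamma\xi+O(e^{-\tau/2}),\qquad\Gamma\geq e^{c(\tau-\tau_0)}.
\end{equation}

\step{Monotonicity}
Let $J$ be an arc on which $\xi\geq0$, and let $y<y'$ in $J$. We claim that
\begin{equation}\label{eq:mono}
y\in B_+\ \Longrightarrow\ y'\in B_+,\qquad\quad y'\in B_-\ \Longrightarrow\ y\in B_-.
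\end{equation}
By (\ref{eq:sep}), there exists $\rho'\in(0,\rho)$ such that every trajectory reaching $\rho'$ eventually exceeds $\rho$. If $y\in B_+$ and $y'\notin B_+$, then $V(\tau,y)>\rho$ and $V(\tau,y')<\rho'$ for large $\tau$. So on some subarc $V(\tau)$ goes down from $\rho$ to $\rho'$, while staying in $[\rho',\rho]$. This contradicts (\ref{eq:strip}), which gives $V_y\geq-o(1)$ there. The second implication is analogous, and the order is reversed where $\xi\leq0$.

By (\ref{eq:mono}), the set $Z\cap J$ is an interval. It has at most one point, since otherwise (\ref{eq:strip}) would give $V_y\to+\infty$ uniformly on a subarc. As $\xi$ has finitely many zeros, $Z$ is finite.

\step{The limit state}
By (\ref{eq:sep}), for every limit state the roots satisfy $r_-<-\rho<r_0<\rho<r_+$. Since $Z$ is finite, $\omega=\theta\delta_{r_+}+(1-\theta)\delta_{r_-}$ with $\theta:=|B_+|$, and $0<\theta<1$ because the mean is zero.

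Let $D:=r_+-r_-$. Then $r_+=(1-\theta)D$, $r_-=-\theta D$, and $\mu=\theta(1-\theta)D^2$. The relation $1-3\mu=Q(r_-,r_+)$ reduces to $D=1$. This gives (\ref{eq:roots}), and $r_-<r_0<r_+$ means that $1/3<\theta<2/3$.

The limit state is therefore unique, and $F(\tau,\cdot)$ converges to the corresponding cubic $F_*$. Hence $V(\tau,y)\to r_\pm$ on $B_\pm$, and $V(\tau,y)\to r_0$ on $Z$. This proves (1). Note that $F_*'(r_\pm)<0$, and that
\[
F_*'(r_0)=(r_+-r_0)(r_0-r_-)=9\mu-2=\lambda.
\]

\step{Estimate from above}
Given $\Lambda>\lambda$, we choose small neighborhoods of the three roots on which $F_a\leq\Lambda$ for large times. On each of the remaining intervals of $[-3,3]$, at large times all trajectories move in a fixed direction with speed bounded from below. So they spend a bounded total time there. This proves (\ref{hp:upper}), and Lemma~\ref{lem:upper} applies.

\step{Estimate from below}
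We claim that $\xi(y_0)\neq0$ for some $y_0\in Z$. Otherwise $\xi$ changes sign at each $z\in Z$. If it changes from positive to negative, then (\ref{eq:mono}) shows that no point near $z$ belongs to $B_+$, and so a punctured neighborhood of $z$ lies in $B_-$. In the opposite case a punctured neighborhood lies in $B_+$. Adding each $z$ to the set that surrounds it, we would split $\T$ into two disjoint nonempty open sets, which is impossible.

Since $F_a(\tau,V(\tau,y_0))\to\lambda$, Lemma~\ref{lem:slope} gives $|V_y(\tau,y_0)|\geq e^{(\lambda+o(1))\tau}$. By (\ref{eq:GN}), this proves (2) for $\nu>3/2$. For $1\leq\nu\leq3/2$, the estimate from below follows from the cases $\nu=2$ and $\nu=3$, by interpolating $H^2$ between $H^\nu$ and $H^3$.\qed

\bigskip
The last result of this section shows that the limits $V_*$ are stable.

\begin{lemma}\label{lem:stab}
Let $\theta\in(1/3,2/3)$, and let $V_*$ be equal to $1-\theta$ on a set of measure $\theta$, and to $-\theta$ elsewhere. For every $\ep>0$ there exists $\delta>0$ such that every solution with a starting time $t_0\geq1/\delta$ and $\|V(\tau_0)-V_*\|_{L^2}<\delta$ satisfies $\|V(\tau)-V_*\|_{L^2}\leq\ep$ for all $\tau\geq\tau_0$.
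\end{lemma}

\step{Proof}
Let $F_*$ be the cubic of $V_*$, let $\mu_*:=\langle V_*^2\rangle$, and let $e:=V-V_*$. We fix $\eta>0$ and $c>0$ such that $F_*(a)(a-r_\pm)\leq-c(a-r_\pm)^2$ for $|a-r_\pm|\leq\eta$. We may assume that $\ep$ is small.

As long as $\|e\|_{L^2}\leq\ep$, we have $|F-F_*|+\|R\|<c\eta$ on $[-3,3]$. Hence the set $\{|e|\leq\eta\}$ is nondecreasing, and its complement has measure at most $\delta^2/\eta^2$. Now we use the identities
\[
F(\tau,V)=F_*(V)-3(M_2-\mu_*)V+M_3-\langle V_*^3\rangle,\qquad2\langle Ve\rangle=M_2-\mu_*+\langle e^2\rangle.
\]
Since $\langle e\rangle=0$ and $|M_2-\mu_*|\leq C\|e\|_{L^2}$, they give
\[
\frac12\frac d{d\tau}\|e\|_{L^2}^2\leq-c\|e\|_{L^2}^2+C\|e\|_{L^2}^3+C\delta.
\]
If $\ep$ is small and $\delta$ is much smaller, the right-hand side is negative when $\|e\|_{L^2}=\ep$. So this value is never reached.\qed

\section{Proof of the main results}\label{sec:proof}

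\subsection*{Proof of Theorem~\ref{thm:generic}}

\step{A dense set of data}
Let $t_0\geq T_*$ be an integer. By Lemma~\ref{lem:sard}, the data that are either transversal at $t_0$ or outside the closure of $\Omega(t_0)$ form an open and dense subset of $\mathcal D$. The intersection $\mathcal R$ of these sets is dense by Baire's theorem.

Since all large times are starting times, a solution with data in $\mathcal R$ is transversal at all large integers. In particular it is nonzero. By Lemma~\ref{lem:29} it has $\mu\neq2/9$, and hence it is separated from every large $t_0$ on. So Proposition~\ref{prop:front} applies.

\step{Openness}
Let us fix data in $\mathcal R$, with limit $V_*$. There exist $\rho$, $c$ and $\ep$ such that (\ref{eq:sep}) holds at every time at which $\|V-V_*\|_{L^2}\leq\ep$. Let $\delta$ be given by Lemma~\ref{lem:stab}. We choose an integer $t_0\geq1/\delta$ at which the solution is transversal, and such that $C_0e^{-2\tau_0}<c$ and $\|V(\tau_0)-V_*\|_{L^2}<\delta$.

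These conditions are open in the data. By Lemma~\ref{lem:stab}, all nearby solutions are then transversal at $t_0$ and separated from $t_0$ on. We define $\mathcal O$ as the union of the neighborhoods obtained in this way.

\step{Conclusion}
For data in $\mathcal O$, Proposition~\ref{prop:front} gives $L=4\pi\mu=4\pi\theta(1-\theta)\in(8\pi/9,\pi]$, so that $\kappa=\lambda/2$. Since $\tau=\frac12\log t$, formula (\ref{th:rate}) follows from Proposition~\ref{prop:front}(2) and (\ref{eq:Ns}).\qed

\bigskip
To justify Remark~\ref{rmk:dense}, fix any $V_*$ as in Lemma~\ref{lem:stab} and a large $t_0$. By density we can choose data in $\mathcal O$ such that, after a time translation by $t_0$, the function $\sqrt{t_0}\,w(t_0)$ is close to $V_*$ in $L^2$ and has supremum norm less than $2$. Then $L$ is as close as we wish to $4\pi\theta(1-\theta)$.

\subsection*{Proof of Theorem~\ref{thm:mode}}

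We call $f$ \emph{antiperiodic} if $f(y+\pi)=-f(y)$. This property is preserved by (\ref{eq:w}), and it implies that $M_3=0$. Suppose that $w(t_0)$ is antiperiodic, that $\sqrt{t_0}\,\|w(t_0)\|\leq1/2$, and that $t_0$ is large. Then $M_2(\tau_0)\leq1/4+O(1/t_0)$, and
\[
M_2'=2M_2-6M_2^2-2M_4+O(e^{-2\tau})\leq2M_2-8M_2^2+O(e^{-2\tau}).
\]
Consequently
\begin{equation}\label{eq:anti}
M_2\leq0.26\ \text{ for all }\tau\geq\tau_0,\quad\text{and (\ref{eq:sep}) holds with }\rho=1/10,\ c=1/50.
\end{equation}

For the data of the theorem we translate time by $t_0:=\ep^{-2}$. Then $\sqrt{t_0}\,w(t_0,y)=\frac12\cos(y-t_0)$, so the solution is separated from $t_0$ on. By (\ref{eq:xi}) and (\ref{eq:dxi}),
\[
\sqrt{t_0}\,\xi=-\tfrac12\sin(y-t_0)+O(1/t_0)\quad\text{in }C^1(\T).
\]
So the solution is transversal at $t_0$. Proposition~\ref{prop:front} applies, and $\theta=1/2$ by antiperiodicity. Hence $\lambda=1/4$, and we conclude by (\ref{eq:Ns}).\qed

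\subsection*{Proof of Theorem~\ref{thm:threshold}}

Since $F_a\leq1-3M_2$, Lemma~\ref{lem:upper} always applies with $\lambda:=1-3\mu$, which lies in $(0,1)$ by Lemma~\ref{lem:states}. Together with (\ref{eq:Ns}), this proves statement (1) with $\kappa:=\lambda/2$.

For statement (2) we construct a smooth solution that stays on the repelling root over most of the circle, and crosses it transversally somewhere else.

\step{Setting}
Fix a small $\delta>0$, and let
\[
K_0:=\Big[-\frac\pi2+\delta,\frac\pi2-\delta\Big],\qquad K:=K_0\cup(K_0+\pi),\qquad I:=\Big[\frac{\pi-\delta}2,\frac{\pi+\delta}2\Big].
\]
Then $|\T\setminus K|\leq\delta$. We fix a smooth antiperiodic $\phi$ that vanishes on $K$, satisfies $\|\phi\|\leq1/4$, has positive derivative on $I$, and takes the values $\mp1/5$ at the endpoints of $I$.

Seeley's theorem \cite{Seeley} provides a linear extension operator from a half-line to the line that is bounded in all the spaces $C^k$, $k\geq0$, at once. Using it with cutoffs, we obtain a linear operator $\mathcal S$ that extends antiperiodic functions on $K$ to antiperiodic functions on $\T$ vanishing near $I$, and is bounded from $C^k(K)$ to $C^k(\T)$ for every $k\geq0$.

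Let $t_0$ be a large multiple of $2\pi$. For a continuous antiperiodic $\psi$ on $K$ with $\|\mathcal S\psi\|\leq1/4$, we solve (\ref{eq:w}) with
\[
\sqrt{t_0}\,w(t_0)=\phi+\mathcal S\psi.
\]
Then (\ref{eq:anti}) holds.

\step{A fixed point}
We use the Lyapunov--Perron method. Let
\[
b:=1-3M_2-\min\Big\{V^2,\frac1{100}\Big\}\geq\frac15,\qquad
Y(\tau,y):=-\int_\tau^{+\infty}e^{-\int_\tau^\sigma b}\,R(\sigma,y)\,d\sigma.
\]
The function $Y$ is the only bounded solution to $Y_\tau=bY+R$, and $|Y|\leq C_0e^{-2\tau}$. The function $V(\cdot,y)$ solves the same equation as long as $|V|\leq1/10$. We define $\mathcal T\psi$ as the restriction to $K$ of
\[
Y(\tau_0)-\big(V(\tau_0)-\sqrt{t_0}\,w(t_0)\big).
\]
It is continuous and antiperiodic, and $\|\mathcal T\psi\|\leq C/t_0$.

Given $\psi$ and $\tilde\psi$, let $\Delta:=\|\mathcal S\psi-\mathcal S\tilde\psi\|$. From (\ref{eq:max}) and Proposition~\ref{prop:avg}(3) we have
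\[
\|b-\tilde b\|\leq C\Delta e^{\tau-\tau_0},\qquad\|R-\tilde R\|\leq C\Delta\,t_0^{-1}e^{-(\tau-\tau_0)}.
\]
Since $\|R\|\leq C_0t_0^{-1}e^{-2(\tau-\tau_0)}$, it follows, using Proposition~\ref{prop:avg}(3) once more, that $\|\mathcal T\psi-\mathcal T\tilde\psi\|\leq C\Delta/t_0$. For large $t_0$ the map $\mathcal T$ is thus a contraction of its domain, and it has a fixed point $\psi$.

For this choice $V(\tau_0)=Y(\tau_0)$ on $K$, and hence $V=Y$ on $K$ at all later times. By Proposition~\ref{prop:avg} and (\ref{eq:anti}), for $y\in K$ and $t'\geq t\geq t_0$ we deduce that
\begin{equation}\label{eq:K}
|w(t,y)|\leq Ct^{-3/2},\qquad\exp\Big(\frac32\int_t^{t'}v^2\Big)\leq C\Big(\frac{t'}t\Big)^{1/2}.
\end{equation}

\step{Smoothness of the fixed point}
Since $w(t_0)$ is small, the solution extends to $t\geq t_0-\pi$, and (\ref{eq:K}) persists with a larger constant. We use the null coordinates $y$ and $z:=2t-y$ on the half-strip $K_0\times[2t_0-\pi/2,+\infty)$. In this paragraph, derivatives in $y$ are taken at fixed $z$. The functions $p(y,z):=w(t,y)$ and $q(y,z):=w(t,z)$ satisfy
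\[
v=p-q,\qquad p_z=-\tfrac14v^3,\qquad q_y=\tfrac14v^3.
\]
For $y,y'\in K_0$, let $\Delta p:=p(y',z)-p(y,z)$, and define $\Delta q$ in the same way. Then
\[
(\Delta p)_z=-h\,(\Delta p-\Delta q),\qquad h:=\tfrac14Q\big(v(y,z),v(y',z)\big).
\]
Since $Q(a,b)\leq\frac32(a^2+b^2)$, estimates (\ref{eq:K}) give $\exp\int_z^{z'}h\leq C(z'/z)^{1/2}$ and $\Delta p=O(z^{-3/2})$. Therefore
\[
\Delta p(z)=-\int_z^{+\infty}e^{\int_z^{z'}h}\,h\,\Delta q\,dz'.
\]
We divide by $y'-y$ and use dominated convergence. We find that $p_y$ exists and
\begin{equation}\label{eq:py}
p_y(y,z)=-\frac3{16}\int_z^{+\infty}\exp\Big(\frac34\int_z^{z'}v^2\Big)\,v^5\,dz'.
\end{equation}
So $p_y$ and $v_y=p_y-\frac14v^3$ are continuous and $O(z^{-3/2})$.

Suppose that $\partial_y^jv$ is continuous and $O(z^{-3/2})$ for $1\leq j\leq k$. Then the derivatives of $\int_z^{z'}v^2$ up to order $k$ are bounded, and those of $v^5$ are $O(z'^{-7/2})$. So we can differentiate (\ref{eq:py}) $k$ times, and obtain that $\partial_y^{k+1}p$ and $\partial_y^{k+1}v$ are continuous and $O(z^{-3/2})$. By induction, all the functions $p_j:=\partial_y^jp$ are continuous.

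Moreover $\partial_zp_j=-\frac14\partial_y^j(v^3)$ is a polynomial in $v,p_1,\dots,p_j$. Hence, along the segment $t=t_0$, the derivative of each $p_j$ with $j\geq0$ is a polynomial in $v,p_1,\dots,p_{j+1}$. On this segment $v=w(t_0,y)-w(t_0,-y)$, and $K_0=-K_0$. It follows that, if all the $p_j$ are of class $C^k$ on the segment, then they are of class $C^{k+1}$. Thus $\psi$ is smooth on $K$, and $w(t_0)$ is smooth on $\T$.

\step{Conclusion}
At the endpoints of $I$ we have $V(\tau_0)=\mp1/5+O(1/t_0)$. By (\ref{eq:anti}), these two trajectories stay below $-1/10$ and above $1/10$ respectively. Since $I$ is connected, there exists $y_0\in I$ with $|V(\tau,y_0)|\leq1/10$ for all $\tau\geq\tau_0$. Then $V(\cdot,y_0)=Y(\cdot,y_0)$, which tends to $0$.

From (\ref{eq:xi}) we have $\sqrt{t_0}\,\xi(y_0)=\phi'(y_0)+O(1/t_0)$, which is positive when $t_0$ is large. Since $V\to0$ on $K$ and $\limsup\|V\|\leq1$, we have $\limsup M_2\leq\delta$. Therefore
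\[
\liminf_{\tau\to+\infty}F_a(\tau,V(\tau,y_0))\geq1-3\delta.
\]
Lemma~\ref{lem:slope} gives $\|V_y\|\geq e^{(1-3\delta+o(1))\tau}$. By (\ref{eq:GN}) and (\ref{eq:Ns}), statement (2) holds with $\kappa=(1-3\delta)/2$, after translating time by $t_0$. Since $\delta$ is arbitrary, the proof is complete.\qed

\end{document}
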